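\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{algr}{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\Sig}{\mathcal{S}}

\title{Computing Minimum Directed Multicuts on Surfaces\\ by Sweeping Levelsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed multicut is a set of arcs whose removal destroys all directed paths between prescribed pairs of terminals. Finding a lightest one is NP-hard already for two terminals. For undirected graphs, the problem is tractable on every fixed surface when the number of terminals is fixed. The proofs use the fact that an optimal solution leaves few pieces. This fails for digraphs, and to our knowledge the directed problem was open even for two terminals in the plane. We solve it on all surfaces: for $t$ terminals and Euler genus $g$, a minimum directed multicut can be computed in $2^{O(t(g+t))}n^{O(g+t)}$ time. The analysis uses a simplex-wise levelset filtration like those in zigzag persistence. We sweep the surface by the number of terminals that reach a vertex, and prove that each component of the unswept part meets the solution only $O(g+t)$ times along its boundary. Assuming the Exponential Time Hypothesis, the exponent of $n$ is optimal up to a constant factor in the plane, and up to a factor $O(\log g)$ in general.
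\end{abstract}

\section{Introduction}

Given a weighted graph and pairs of terminals, the \emph{multicut} problem asks for a lightest set of edges that separates every pair. When all pairs of terminals must be separated, it is called \emph{multiway cut}. Dahlhaus et al.~\cite{djpsy} proved that undirected multiway cut is NP-hard for three terminals, but polynomial in planar graphs for any fixed number $t$ of terminals. The planar running time was later improved to $2^{O(t)}n^{O(\sqrt t)}$~\cite{km}, with a matching lower bound~\cite{marx}. Colin de Verdi\`ere~\cite{cdv} solved undirected multicut on surfaces of genus $g$ in $f(g,t)\,n^{O(\sqrt{g^2+gt+t})}$ time, which is nearly optimal~\cite{ccmm}.

Much less is known for digraphs, where the problem is NP-hard for two terminals that must be separated in both directions~\cite{gvy}. Directed multiway cut has a $2$-approximation~\cite{nz}, and multicut in planar digraphs has polylogarithmic approximations~\cite{ks,cj}. Exact algorithms are known when few arcs are deleted~\cite{chm,hatzel}; see also~\cite{pw}. We know of no earlier polynomial-time exact algorithm for planar digraphs, even with two terminals.

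The undirected algorithms use the fact that an optimal solution leaves at most $t$ components, so that its dual has boundedly many branching points. Digraphs offer no such bound. For example, join two terminals $s,s'$ by many copies of the planar gadget
\begin{equation}\label{eq:gadget}
s\to x,\qquad s'\to x,\qquad x\to y,\qquad y\to s,\qquad y\to s',
\end{equation}
in which only $x\to y$ is cheap. After the cheap arcs are deleted, every copy of $x$ is reached by both terminals and every copy of $y$ by neither. The pattern of reachability thus has arbitrarily many pieces. Moreover, one arc can serve several pairs, so the pairs cannot be treated independently.

In this paper, we show that directed multicut is nevertheless polynomial for every fixed surface and every fixed number of terminals. For Euler genus $g$ and arbitrary demands among $t$ terminals, our algorithm is deterministic and runs in $2^{O(t(g+t))}n^{O(g+t)}$ time (Theorem~\ref{thm:main}). In particular, $k$ pairs in a planar digraph can be separated optimally in $2^{O(k^2)}n^{O(k)}$ time. We also prove that the exponent cannot be $o(t)$ in the plane unless the Exponential Time Hypothesis (ETH) fails (Theorem~\ref{thm:lower}). So the square root in the undirected bound does not carry over. Section~\ref{sec:lower} gives the details.

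Our sweep has a parallel in the work of Dey, Hou, and Pulavarthy~\cite{dhp} on optimal persistent cycles. They obtain a whole sequence of codimension-one cycles, lying between the critical values of a function, from minimum cuts in dual graphs. They organize the computation by a simplex-wise levelset filtration and by the components lying outside a complex of that filtration. We use a similar filtration, but pass between cuts and cycles in the opposite direction: we want a family of cuts, and we compute it as a family of dual cycles. The function to be swept is now supplied by the unknown solution, and counts the terminals that reach a vertex. Our main structural result says that each component outside a complex of this filtration sees only $4(g+t)$ changes of reachability on its boundary. Section~\ref{sec:statement} proves this. Section~\ref{sec:compute} then assembles the dual cycles from such components without knowing the filtration.

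Several other ingredients have precedents. Cuts on surfaces were treated as homologous dual cycles in~\cite{cen,cefn}, and duals of small treewidth were used for undirected cuts in~\cite{km,cdv}. Our dynamic program lets partial solutions overlap, as do the algorithms for directed Steiner networks~\cite{fr,fm}. The enumeration of disjoint curves in the appendix follows an idea of Schrijver~\cite{schrijver}. Our lower bound adapts a grid construction for planar Steiner networks~\cite{cfhm}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Surfaces and triangulations}

Let $\Sigma$ be a closed connected surface, orientable or not, with Euler characteristic $2-g$. A \emph{face} of a graph drawn on $\Sigma$ is a component of the complement of the graph. If a nonempty graph has $n_0$ vertices, $n_1$ edges, and $n_2$ faces that are open disks, then
\begin{equation}\label{eq:euler}
n_0-n_1+n_2\ge 2-g,
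\end{equation}
because every other face has Euler characteristic at most zero.

Our input is a digraph $D=(V,A)$ of size $n$ with non-negative integer weights $w$ on its arcs. Running times omit a polynomial factor in the bit length of the weights. Components can be handled separately, so we assume that $D$ is connected and comes with a cellular embedding in $\Sigma$.

We further assume that $D$ is the $1$-skeleton of a simplicial triangulation of $\Sigma$. To arrange this, take the second barycentric subdivision. Each original arc becomes a directed path whose arcs all inherit its weight. Every other edge receives weight zero and an arbitrary direction. Since these new arcs can be deleted for free, the problem is unchanged, and the size remains $O(n)$. We write $m=|A|$. Walks, trees, and connectivity ignore directions unless we say otherwise.

\subsection{Chains on the dual graph}

Let $T\subseteq V$ be the set of terminals, with $t=|T|\ge2$. A \emph{chain} is a map $c:A\to\Z^T$. One may view $c(a)$ as sitting on the edge dual to $a$, with one coordinate for each terminal. For a walk $\pi$, let $\langle c,\pi\rangle$ be the sum of $\pm c(a)$ over the arcs of $\pi$, with sign $+$ for arcs traversed forward. Fix a direction around each triangle $\tau$, and let $\partial c(\tau)$ be this sum around $\tau$. Thus $\partial c=0$ says that $c$ is a family of cycles in the dual graph.

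A map $p:V\to\Z^T$ defines a chain $\delta p$ by $\delta p(u,v)=p(u)-p(v)$. For a walk $\pi$ from $u$ to $v$, we have $\langle\delta p,\pi\rangle=p(u)-p(v)$. In particular, $\partial\delta p=0$.

Let $\cut(c)$ be the set of arcs on which some coordinate of $c$ is positive, and let $w(c)$ be the weight of this set. Then
\begin{equation}\label{eq:subadd}
w(c+c')\le w(c)+w(c'),
\end{equation}
with equality if $c$ and $c'$ have disjoint supports.

\subsection{Cut graphs}

We fix a tree--cotree decomposition~\cite{eppstein}. It consists of a spanning tree $R$ of $D$, a spanning tree $R^*$ of the dual graph that crosses no arc of $R$, and the set $X$ of the $g$ remaining arcs. The complement of $R\cup X$ in $\Sigma$ is an open disk.

Let $\Gamma$ be obtained from $R\cup X$ by repeatedly deleting non-terminal vertices of degree one. Its complement is still an open disk. Split $\Gamma$, at the terminals and at the vertices of degree at least three, into directed \emph{branches} $\pi_1,\dots,\pi_r$. Since $\Gamma$ is connected, has cycle rank $g$, and has only terminals as leaves, $r\le 2t+3g$. Cutting $\Sigma$ along $\Gamma$ produces a polygon $P$ with $2r$ sides, two for each branch.

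\section{Problem statement}\label{sec:statement}

In this section, we restate the problem in terms of dual cycles and then study the shape of its solutions. Section~\ref{sec:sig} gives a linear test that certifies a multicut. Section~\ref{sec:filt} associates a filtration with each multicut, and Section~\ref{sec:width} bounds the complexity of its levelsets.

\subsection{Multicuts as families of cycles}\label{sec:sig}

\begin{definition}[Directed multicut]
Let $H$ be a set of ordered pairs of distinct terminals, called \emph{demands}. A set $F\subseteq A$ is a \emph{multicut} if $D-F$ has no directed path from $s$ to $s'$ for any $(s,s')\in H$. It is \emph{optimal} if its total weight is minimum.
\end{definition}

\begin{definition}[Signature]
The \emph{signature} of a chain $c$ is
\[
\sig(c)=\big(\partial c,\ \langle c,\pi_1\rangle,\dots,\langle c,\pi_r\rangle\big).
\]
It is \emph{accepting} if:
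\begin{enumerate}
\item $\partial c=0$;
\item $\langle c,\gamma\rangle=0$ for the cycle $\gamma$ that each arc of $X$ forms with $R$;
\item for each $(s,s')\in H$, the $s$-coordinate of $\langle c,\pi\rangle$ is positive, where $\pi$ is the path of $R$ from $s$ to $s'$.
\end{enumerate}
\end{definition}

\begin{remark}
The cycles and paths above are unions of branches, so acceptance depends only on the signature. Also, $\sig$ is linear.
\end{remark}

\begin{proposition}\label{prop:sound}
If $\sig(c)$ is accepting, then $\cut(c)$ is a multicut.
\end{proposition}
\begin{proof}
Choose $p$ such that $\delta p=c$ on the tree $R$, and let $c'=c-\delta p$. Then $c'$ vanishes on $R$, and also on $X$ by Condition~2. By Condition~1, $c'$ sums to zero around each triangle. Hence, if it vanishes on two sides of a triangle, it vanishes on the third. Removing the leaves of $R^*$ one at a time shows that $c'=0$.

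So $c=\delta p$, and Condition~3 gives $p_s(s)>p_s(s')$ for each demand $(s,s')$. But $p_s$ does not decrease along an arc outside $\cut(c)$. Every directed path from $s$ to $s'$ therefore meets $\cut(c)$.
\end{proof}

For the rest of the section, fix a multicut $F$. The \emph{label} $L(v)$ of a vertex $v$ is the set of terminals from which $v$ is reachable in $D-F$. Let $p(v)\in\{0,1\}^T$ be its indicator vector.

\begin{proposition}\label{prop:complete}
The signature of $\delta p$ is accepting, and $\cut(\delta p)\subseteq F$.
\end{proposition}
\begin{proof}
Conditions 1 and 2 hold for every chain of the form $\delta p$. For a demand $(s,s')$, we have $p_s(s)=1$ and $p_s(s')=0$, which gives Condition~3. Finally, $L(u)\subseteq L(v)$ for each arc $(u,v)\notin F$, so this arc is not in $\cut(\delta p)$.
\end{proof}

It therefore suffices to find a lightest chain with an accepting signature.

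\subsection{Levelset filtration of a multicut}\label{sec:filt}

An arc is \emph{active} if its ends have different labels. A \emph{region} is a connected component of the graph formed by all vertices and all inactive arcs. Each region has a single label. The number of regions may be large, but they obey the following rule.

\begin{proposition}\label{prop:parents}
Let $\rho$ be a region with label $L\ne\emptyset$ that contains no terminal. Then $\rho$ is adjacent to two regions whose labels are proper subsets of $L$, neither containing the other.
\end{proposition}
\begin{proof}
For $s\in L$, take a directed path in $D-F$ from $s$ to $\rho$, and an arc $(u,v)$ on which it enters $\rho$. Then $s\in L(u)\subseteq L$. Since $u\notin\rho$, the arc is active, so $L(u)\ne L$. Hence those labels of adjacent regions that are proper subsets of $L$ cover $L$.

Let $L_1$ be maximal among these labels, and let $L_2$ be one that contains an element of $L\setminus L_1$. Then $L_2\not\subseteq L_1$, and $L_1\not\subseteq L_2$ by maximality.
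\end{proof}

We now sweep the surface by the function $|L(v)|$, postponing the value zero to the end.

\begin{definition}[Levelset filtration]
List the regions as $\rho_1,\rho_2,\dots$, first those with nonempty labels by non-decreasing label size, and then those with empty labels. In \emph{stage} $i$, add one at a time all arcs with one end in $\rho_i$ and the other in $\rho_1\cup\dots\cup\rho_i$. The stage begins with a spanning tree of $\rho_i$, in an order that keeps the added part of this tree connected. Let $e_1,\dots,e_m$ be the resulting order of $A$, and let $K_j$ consist of $e_1,\dots,e_j$ and their ends. We call
\[
\emptyset=K_0\subset K_1\subset\dots\subset K_m=D
\]
a \emph{levelset filtration} of $F$.
\end{definition}

Let $\Phi$ be a face of $K_j$, where the only face of $K_0$ is $\Sigma$. Removing a thin open regular neighborhood of $K_j$ from $\Phi$ leaves a compact connected surface $\Omega(\Phi)$. We call its boundary curves the \emph{level cycles} of $\Phi$.

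A level cycle runs alongside arcs of $K_j$ and turns around vertices of $K_j$. While turning, it may cross arcs that lie in $\Phi$, close to their ends. Give each of its points the label of the vertex around which it turns, or of the nearer end of the arc that it follows. The label then changes exactly when the cycle passes the midpoint of an active arc.

\begin{definition}[Stretch]
A \emph{stretch} of $\Phi$ is a maximal connected part of a level cycle of $\Phi$ on which the label is constant. It may be a whole level cycle.
\end{definition}

\subsection{Width of the filtration}\label{sec:width}

Put $\omega=4(g+t)$. The next proposition is the reason why the problem is tractable. The idea is that Proposition~\ref{prop:parents} provides a triangle-free graph with almost twice as many edges as vertices. Such a graph is nearly a quadrangulation, so it has no room for a complicated face.

\begin{proposition}\label{prop:width}
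Every face $\Phi$ of every $K_j$ has at most $\omega$ stretches.
\end{proposition}
\begin{proof}
Let $S$ be the number of stretches. We may assume that $S>3$, and in particular that $j\ge1$. Suppose that $e_j$ is added in stage $i$. A \emph{piece} is the part of $K_j$ inside one region, if that part is nonempty. Every piece is connected. Apart from the piece in $\rho_i$, every piece is a whole region $\rho_h$ with $h<i$.

We first dispose of empty labels. Suppose that $h<i$ and that $\rho_h$ has empty label. In a triangle that touches $\rho_h$, every vertex lies in $\rho_h$ or has a nonempty label. All three sides of this triangle were therefore added by the end of stage $h$, and the triangle is itself a face of $K_j$. Since $S>3$, the face $\Phi$ is not such a triangle. So the boundary of $\Phi$ does not meet $\rho_h$, and we discard this piece.

Let $N$ be the number of remaining pieces. Call a piece \emph{special} if it contains a terminal or lies in $\rho_i$. At most $t+1$ pieces are special. For each other piece, choose two arcs joining it to two regions given by Proposition~\ref{prop:parents}. These regions have smaller nonempty labels, so they come earlier and the chosen arcs belong to $K_j$. Contract a spanning tree of each remaining piece, and keep only the chosen arcs. This gives a graph $M$ on $\Sigma$ with $N$ vertices and at least $2(N-t-1)$ edges.

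Each edge of $M$ joins properly nested labels and was chosen by its end with the larger label. Hence $M$ is simple. It is also triangle-free. Indeed, the labels on a triangle would form a chain, and the largest one would have chosen two comparable labels.

Place a new vertex $z$ in the interior of $\Omega(\Phi)$. Since $\Omega(\Phi)$ is connected, we can draw internally disjoint curves in it from $z$ to one point of each stretch. Choose each of these points near a vertex of $K_j$, and extend the curve to that vertex. We call the resulting $S$ edges \emph{spokes}, and let $J$ be $M$ together with $z$ and the spokes. Each spoke crosses the level cycles exactly once, and the level cycles meet $J$ nowhere else.

We now bound the lengths of the disk faces of $J$. The graph $J$ has no loops and more than one edge. So a disk face of length less than three must be bounded by two distinct spokes $\alpha,\beta$ that end at the same piece. Follow the level cycle that crosses $\alpha$ into this face. Only one side of $\alpha$ belongs to the face, so the cycle leaves it through $\beta$, meeting no other spoke on the way. The stretches of $\alpha$ and $\beta$ are then distinct and consecutive, so their labels differ. This is impossible, since both spokes end at the same piece.

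A disk face of length three contains $z$, because $M$ is triangle-free. It thus uses two of the $2S$ sides of spokes, and there are at most $S$ such faces. All other disk faces have length at least four.

Let $J$ have $n_1$ edges and $n_2$ disk faces. Counting sides of edges gives $2n_1\ge4n_2-S$. By~\eqref{eq:euler}, $n_2\ge n_1-N+1-g$. Together these yield
\[
2n_1\le 4N-4+4g+S.
\]
On the other hand, $n_1\ge 2(N-t-1)+S$. Hence $S\le4(g+t)$.
\end{proof}

\section{Computation}\label{sec:compute}

Throughout this section, the input is the triangulated digraph $D$ with its weights, terminals, and demands. The cut graph $\Gamma$ is fixed as in Section~\ref{sec:prelim}.

\subsection{Overview}

Let $F$ be a multicut, with labels $p$ and a levelset filtration as above. For a face $\Phi$ of some $K_j$, define the \emph{partial chain} $c_\Phi$ to agree with $\delta p$ on the arcs whose interiors lie in $\Phi$, and to be zero elsewhere. For $j=m$, all partial chains are zero. For $j=0$, the only partial chain is $\delta p$.

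Running the filtration backward therefore builds $\delta p$ from nothing. Each step adds one arc and merges at most two partial chains. We do not know the filtration of an optimal multicut, but Proposition~\ref{prop:width} limits the signatures that can occur along it.

\begin{proposition}\label{prop:list}
In $2^{O(t(g+t))}n^{O(g+t)}$ time, one can compute a set $\Sig$ that contains $\sig(c_\Phi)$ for every multicut $F$, every levelset filtration of $F$, and every face $\Phi$ of a complex in that filtration.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:list}.
\end{proof}

The algorithm keeps one light chain for each signature in $\Sig$ and tries all merges. The chains that it merges may overlap or cross, and need not come from any filtration. This does no harm, because signatures are linear and weights are subadditive.

\subsection{Pseudocode}

For $a\in A$ and $x\in\Z^T$, let $x\cdot a$ be the chain with value $x$ on $a$ and zero elsewhere.

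\begin{algr}[Directed multicut]\label{alg:main}\
\begin{enumerate}
\item Compute $\Sig$. Create a table that holds at most one chain for each signature in $\Sig$. Initially it holds only the zero chain.
\item Perform $m$ rounds. In each round, form all chains
\[
c=c_1+c_2+x\cdot a,
\]
where $c_1,c_2$ were stored at the start of the round (possibly $c_1=c_2$), $a\in A$, and $x\in\{-1,0,1\}^T$. If $\sig(c)\in\Sig$ and its entry is empty or holds a strictly heavier chain, store $c$ there.
\item Among the stored chains with accepting signatures, choose a lightest chain $c$. Return $\cut(c)$.
\end{enumerate}
\end{algr}

\subsection{Correctness of the algorithm}

Proposition~\ref{prop:sound} shows that any output is a multicut. The next proposition shows that the table keeps up with an optimal solution, and Theorem~\ref{thm:main} combines the two.

\begin{proposition}\label{prop:dp}
Fix a multicut and one of its levelset filtrations. After $m-j$ rounds, for every face $\Phi$ of $K_j$, the table holds a chain with signature $\sig(c_\Phi)$ and weight at most $w(c_\Phi)$.
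\end{proposition}
\begin{proof}
We use downward induction on $j$. For $j=m$, we have $c_\Phi=0$. Note that the zero chain is never replaced and that entries never become heavier.

Let $j<m$. If $\Phi$ does not contain the interior of $e_{j+1}$, then it is also a face of $K_{j+1}$ and there is nothing to prove. Otherwise, recall that the faces of $K_j$ correspond to the components of the dual graph after the edges dual to $K_j$ are deleted. Deleting one more dual edge turns $\Phi$ into one or two faces of $K_{j+1}$. Call their partial chains $b_1$ and $b_2$, with $b_2=0$ if there is only one face. Then
\[
c_\Phi=b_1+b_2+x\cdot e_{j+1},\qquad x=\delta p(e_{j+1})\in\{-1,0,1\}^T,
\]
and the three summands have disjoint supports.

By induction, at the start of round $m-j$ the table holds chains $c_1,c_2$ with $\sig(c_i)=\sig(b_i)$ and $w(c_i)\le w(b_i)$. The round forms $c=c_1+c_2+x\cdot e_{j+1}$. By linearity and Proposition~\ref{prop:list}, $\sig(c)=\sig(c_\Phi)\in\Sig$. By~\eqref{eq:subadd},
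\[
w(c)\le w(b_1)+w(b_2)+w(x\cdot e_{j+1})=w(c_\Phi).\qedhere
\]
\end{proof}

\paragraph{Complexity.}
Each round forms at most $3^tm|\Sig|^2$ chains. The entries of all stored chains have absolute value below $2^m$, so each chain is handled in polynomial time. The total time is $2^{O(t(g+t))}n^{O(g+t)}$.

\begin{theorem}\label{thm:main}
Given a weighted digraph of size $n$ embedded in a surface of Euler genus $g$, and any set of demands among $t$ terminals, Algorithm~\ref{alg:main} computes an optimal directed multicut in $2^{O(t(g+t))}n^{O(g+t)}$ time.
\end{theorem}
\begin{proof}
Let $F$ be an optimal multicut. By Proposition~\ref{prop:dp} with $j=0$, the final table holds a chain with signature $\sig(\delta p)$ and weight at most $w(\delta p)$. By Proposition~\ref{prop:complete}, this signature is accepting and $w(\delta p)\le w(F)$. So the algorithm returns a set of weight at most $w(F)$. This set is a multicut by Proposition~\ref{prop:sound}.
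\end{proof}

\section{Optimality of the exponent}\label{sec:lower}

In this section, we show that both terms of the exponent $O(g+t)$ are needed. We treat the terminals first and then the genus.

\subsection{Number of terminals}

We use the following result of Chen et al.~\cite{chkx}. Unless ETH fails, no algorithm decides whether a $\nu$-vertex graph has a clique of size $\kappa$ in $f(\kappa)\,\nu^{o(\kappa)}$ time, for any computable $f$.

\begin{theorem}\label{thm:lower}
Unless ETH fails, directed multicut with $t$ terminals has no $f(t)\,n^{o(t)}$-time algorithm for any computable $f$. This holds for planar digraphs with unit weights, at most $t$ demands, and all terminals on the outer face.
\end{theorem}
\begin{proof}
Take a simple graph on $\{1,\dots,\nu\}$ and an integer $\kappa\le\nu$, and put $N=\kappa\nu$. Write $a,b\in\{1,\dots,N\}$ as $a=(i-1)\nu+u$ and $b=(j-1)\nu+v$ with $1\le u,v\le\nu$. We say that $a$ is in \emph{block} $i$ and $b$ is in block $j$. Set $\mu(a,b)=1$ if $i=j$ and $u=v$, or if $i\ne j$ and $uv$ is an edge. Otherwise set $\mu(a,b)=0$. A clique of size $\kappa$ exists if and only if one can choose $x_i,y_i$ in block $i$, for all $i$, with $\sum_{i,j}\mu(x_i,y_j)=\kappa^2$.

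Put $W=2\kappa N$ and $B=2\kappa(WN+N)-\kappa^2$. The vertices of our digraph are the points of $\{0,\dots,N\}^2$. Each point has \emph{heavy} arcs of weight $B+1$ to its left and lower neighbors. For $1\le a,b\le N$, we also add these arcs:
\[
\begin{array}{lll}
\text{diagonal} & (a-1,b-1)\to(a,b) & \text{of weight }\mu(a,b),\\
\text{bottom} & (a-1,0)\to(a,0) & \text{of weight }Wa,\\
\text{top} & (a-1,N)\to(a,N) & \text{of weight }W(N-a)+N-\sum_{b'}\mu(a,b'),\\
\text{left} & (0,b-1)\to(0,b) & \text{of weight }Wb,\\
\text{right} & (N,b-1)\to(N,b) & \text{of weight }W(N-b)+N-\sum_{a'}\mu(a',b).
\end{array}
\]
For each $1\le i\le\kappa$, there is a vertical demand from $((i-1)\nu,N)$ to $(i\nu,0)$ and a horizontal demand from $(N,(i-1)\nu)$ to $(0,i\nu)$. The digraph is planar, and its $\Theta(\kappa)$ terminals lie on the outer face.

Given $x_i,y_i$ in block $i$ for all $i$, let $F(x,y)$ consist of the arcs that leave any of the sets $\{(a,b):a<x_i\}$ or $\{(a,b):b<y_i\}$. This is a multicut. The arcs leaving one such set have total weight $WN+N$. The only arcs that leave two of the sets are the diagonals ending at the points $(x_i,y_j)$. Hence
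\begin{equation}\label{eq:straight}
w(F(x,y))=2\kappa(WN+N)-\sum_{i,j}\mu(x_i,y_j).
\end{equation}
So a clique gives a multicut of weight $B$.

Conversely, let $F$ be a multicut of weight at most $B$. It contains no heavy arc. The set $Q_i$ reached from the $i$th vertical source is therefore closed under decreasing either coordinate. Let $x_i$ be the least $a$ with $(a,N)\notin Q_i$, and let $x_i'$ be the least $a$ with $(a,0)\notin Q_i$. Then $(i-1)\nu<x_i\le x_i'\le i\nu$. The set $F$ contains the top arc with index $x_i$ and the bottom arc with index $x_i'$. These two arcs weigh at least $WN+W(x_i'-x_i)$.

Define $y_i\le y_i'$ in the same way for the horizontal demands, using the right and left arcs. The $4\kappa$ arcs found so far are distinct. Since $2\kappa WN+W>B$, we must have $x_i=x_i'$ and $y_i=y_i'$ for all $i$. It follows that $Q_i=\{(a,b):a<x_i\}$, and likewise for the horizontal sources. Thus $F\supseteq F(x,y)$, and~\eqref{eq:straight} gives a clique.

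Finally, all weights are polynomial in $\nu$. We may replace each arc of weight $k$ by $k$ parallel directed paths of two unit-weight arcs.
\end{proof}

\begin{remark}
In undirected planar graphs with all terminals on the outer face, multicut is fixed-parameter tractable in the number of pairs~\cite{bentz}. Under ETH, Theorem~\ref{thm:lower} rules this out for digraphs.
\end{remark}

\subsection{Genus}

Cohen-Addad et al.~\cite{ccmm} proved that, under ETH, undirected multiway cut with $t\ge4$ terminals on genus-$g$ graphs requires time
\[
n^{\Omega(\sqrt{gt+g^2+t}/\log(g+t))}.
\]
Replace each undirected edge $ss'$ by the gadget~\eqref{eq:gadget}, where $x\to y$ has the weight of the edge and the other four arcs are prohibitively heavy. This preserves both the surface and the optimum. So directed multicut requires $n^{\Omega(g/\log g)}$ time already for four terminals. Together with Theorem~\ref{thm:lower}, this shows that the exponent in Theorem~\ref{thm:main} is optimal up to a factor $O(\log g)$.

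\section{Connection to other cut problems}

Theorem~\ref{thm:main} gives polynomial-time algorithms on every fixed surface for several other arc-deletion problems.
\begin{itemize}
\item \emph{Directed multiway cut} with a fixed number of terminals. Take all ordered pairs as demands.
\item \emph{Symmetric multicut} with a fixed number of pairs, where no pair may remain strongly connected. For each pair, guess a direction in which it is separated.
\item \emph{Subset feedback arc set} with a fixed number of marked arcs, where no directed cycle through a marked arc may remain. Guess which marked arcs are deleted, and create the demand $(v,u)$ for every other marked arc $(u,v)$.
\item \emph{Global bicut}, where some two vertices must become mutually unreachable. Try all pairs of vertices.
\end{itemize}
We do not determine the best exponent for the special case of directed multiway cut in the plane. Under ETH, it lies between $\Omega(\sqrt t)$, by~\cite{marx} and the gadget~\eqref{eq:gadget}, and $O(t)$.

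\begin{thebibliography}{99}\small
\bibitem{bentz} C.~Bentz. An FPT algorithm for planar multicuts with sources and sinks on the outer face. \emph{Algorithmica} 81, 2019.
\bibitem{cefn} E.~W. Chambers, J.~Erickson, K.~Fox, and A.~Nayyeri. Minimum cuts in surface graphs. arXiv:1910.04278.
\bibitem{cen} E.~W. Chambers, J.~Erickson, and A.~Nayyeri. Homology flows, cohomology cuts. \emph{SIAM J. Comput.} 41, 2012.
\bibitem{cj} C.~Chekuri and R.~Jain. Node-weighted multicut in planar digraphs. arXiv:2601.20038, 2026.
\bibitem{chkx} J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{J. Comput. Syst. Sci.} 72, 2006.
\bibitem{cfhm} R.~Chitnis, A.~E. Feldmann, M.~Hajiaghayi, and D.~Marx. Tight bounds for planar strongly connected Steiner subgraph with fixed number of terminals (and extensions). \emph{SIAM J. Comput.} 49, 2020.
\bibitem{chm} R.~Chitnis, M.~Hajiaghayi, and D.~Marx. Fixed-parameter tractability of directed multiway cut parameterized by the size of the cutset. \emph{SIAM J. Comput.} 42, 2013.
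\bibitem{ccmm} V.~Cohen-Addad, \'E.~Colin de Verdi\`ere, D.~Marx, and A.~de Mesmay. Almost tight lower bounds for hard cutting problems in embedded graphs. \emph{J. ACM} 68, 2021.
\bibitem{cdv} \'E.~Colin de Verdi\`ere. Multicuts in planar and bounded-genus graphs with bounded number of terminals. \emph{Algorithmica} 78, 2017.
\bibitem{djpsy} E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour, and M.~Yannakakis. The complexity of multiterminal cuts. \emph{SIAM J. Comput.} 23, 1994.
\bibitem{dhp} T.~K. Dey, T.~Hou, and A.~Pulavarthy. Computing optimal persistent cycles for levelset zigzag on manifold-like complexes. arXiv:2105.00518.
\bibitem{eppstein} D.~Eppstein. Dynamic generators of topologically embedded graphs. In \emph{SODA}, 2003.
\bibitem{fr} J.~Feldman and M.~Ruhl. The directed Steiner network problem is tractable for a constant number of terminals. \emph{SIAM J. Comput.} 36, 2006.
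\bibitem{fm} A.~E. Feldmann and D.~Marx. The complexity landscape of fixed-parameter directed Steiner network problems. In \emph{ICALP}, 2016.
\bibitem{gvy} N.~Garg, V.~V. Vazirani, and M.~Yannakakis. Multiway cuts in directed and node weighted graphs. In \emph{ICALP}, 1994.
\bibitem{hatzel} M.~Hatzel, L.~Jaffke, P.~T. Lima, T.~Masa\v{r}\'ik, M.~Pilipczuk, R.~Sharma, and M.~Sorge. Fixed-parameter tractability of directed multicut with three terminal pairs parameterized by the size of the cutset: twin-width meets flow-augmentation. In \emph{SODA}, 2023.
\bibitem{ks} K.~Kawarabayashi and A.~Sidiropoulos. Embeddings of planar quasimetrics into directed $\ell_1$ and polylogarithmic approximation for directed sparsest-cut. In \emph{FOCS}, 2021.
\bibitem{km} P.~N. Klein and D.~Marx. Solving planar $k$-terminal cut in $O(n^{c\sqrt k})$ time. In \emph{ICALP}, 2012.
\bibitem{marx} D.~Marx. A tight lower bound for planar multiway cut with fixed number of terminals. In \emph{ICALP}, 2012.
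\bibitem{nz} J.~Naor and L.~Zosin. A 2-approximation algorithm for the directed multiway cut problem. \emph{SIAM J. Comput.} 31, 2001.
\bibitem{pw} M.~Pilipczuk and M.~Wahlstr\"om. Directed multicut is W[1]-hard, even for four terminal pairs. \emph{ACM Trans. Comput. Theory} 10, 2018.
\bibitem{schrijver} A.~Schrijver. Finding $k$ disjoint paths in a directed planar graph. \emph{SIAM J. Comput.} 23, 1994.
\end{thebibliography}

\appendix
\section{Missing proofs}

\subsection{Proof of Proposition~\ref{prop:list}}\label{app:list}

Let $\Phi$ be a face of $K_j$ and write $\Omega=\Omega(\Phi)$. We list candidates for the two parts of $\sig(c_\Phi)$ separately, and let $\Sig$ be the product of the two lists.

\paragraph{The boundary.}
If a triangle $\tau$ lies outside $\Phi$, then $c_\Phi$ vanishes on its sides. If $\tau$ lies in $\Phi$, then $c_\Phi$ agrees with $\delta p$ on all sides of $\tau$ that are not in $K_j$. Since $\partial\delta p=0$, we can have $\partial c_\Phi(\tau)\ne0$ only if $\tau$ lies in $\Phi$ and has an active side in $K_j$. A level cycle changes its label inside such a triangle. By Proposition~\ref{prop:width}, there are at most $\omega$ of these triangles. Each value $\partial c_\Phi(\tau)$ lies in $\{-3,\dots,3\}^T$. This gives $2^{O(t\omega)}n^{O(\omega)}$ candidates for $\partial c_\Phi$.

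\paragraph{The sums along branches.}
These sums have $rt$ coordinates, each of absolute value at most $m$. Listing all possibilities already gives a polynomial algorithm for fixed $g$ and $t$. To obtain the exponent $O(g+t)$, we use the disjointness of the level cycles.

An arc outside $\Phi$ misses $\Omega$. An arc in $\Phi$ meets $\Omega$ in a single segment. Each end of this segment is either an end of the arc or a point of a level cycle carrying the label of that end. Hence, for a branch $\pi$ from $u$ to $v$, the sum telescopes to
\begin{equation}\label{eq:telescope}
\langle c_\Phi,\pi\rangle=[u\in\Omega]\,p(u)-[v\in\Omega]\,p(v)+\sum_{x\in\pi\cap\partial\Omega}\varepsilon(x)\,p(x).
\end{equation}
Here $p(x)$ is the indicator vector of the label of $x$. The sign $\varepsilon(x)$ is $+1$ if $\pi$ enters $\Omega$ at $x$, and $-1$ otherwise. Over all branches, the first two terms have at most $3^{rt}$ possible values. It remains to list the values of the last sum.

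Discard the level cycles that miss $\Gamma$. The others cross $\Gamma$ in at most $2m$ points, and these points cut them into disjoint \emph{chords} of the polygon $P$. Mark every point where the label changes, and one point outside $\Gamma$ on each cycle with constant label. Call a chord \emph{special} if it contains a mark, and \emph{ordinary} otherwise. By Proposition~\ref{prop:width}, we obtain a \emph{diagram} in the following sense:
\begin{itemize}
\item there are disjoint simple closed curves, each with a chosen side, that cross the branches transversally in at most $2m$ points in total;
\item at most $\omega$ chords are special, and every curve has a special chord;
\item each crossing point $x$ has a label $p(x)\in\{0,1\}^T$, and the two ends of an ordinary chord have equal labels.
\end{itemize}
For the level cycles, the chosen side is that of $\Omega$. In any diagram, let $\varepsilon(x)=+1$ if the branch passes to the chosen side at $x$, and $\varepsilon(x)=-1$ otherwise. The \emph{value} of the diagram is the tuple of the sums $\sum_{x\in\pi_i}\varepsilon(x)p(x)$ for $i=1,\dots,r$.

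Suppose that an ordinary chord joins two consecutive points $x,x'$ on one side of $P$. Together with the segment $xx'$, it bounds a disk that contains no other chord. The points $x,x'$ have equal labels and opposite signs, so their contributions cancel. Push the chord across the branch. This deletes $x$ and $x'$ and joins the two chords that meet them from the other side. The joined chord is declared special if either of the two was special. If the two were the same chord, the curve now misses $\Gamma$ and is discarded. The result is a diagram with the same value and fewer points. By repeating this step, we may assume that no such chord exists. Call the diagram \emph{reduced} in that case.

In a reduced diagram, the corners of $P$ and the ends of the special chords divide the boundary of $P$ into $q\le2r+2\omega$ intervals. No ordinary chord has both ends in one interval, since an innermost such chord would join consecutive points. Because chords do not cross, the ordinary chords are determined by how many of them join each pair of intervals. The pairs joined by at least one chord form an outerplanar graph on $q$ vertices, so there are at most $2q$ such pairs.

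The curves of a reduced diagram are thus specified by the following data:
\begin{enumerate}
\item the number of points on each branch;
\item the positions of the two ends of each special chord;
\item at most $2q$ pairs of intervals, each with its number of chords.
\end{enumerate}
These are $O(g+t)$ integers, each of size polynomial in $n$. There are $2^{O(t\omega)}$ choices for the labels and signs at the ends of the special chords. They determine all other labels and signs by propagation along ordinary chords, because every curve has a special chord.

We enumerate all these specifications, skip those that do not describe a diagram, and compute the value of each remaining one in polynomial time. By~\eqref{eq:telescope}, this yields $2^{O(t(g+t))}n^{O(g+t)}$ candidates for the sums along the branches, within the same time bound. \qed

\end{document}
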